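# A short proof that attractive condensates in a rotating harmonic trap have no vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Luo and Yang proved that the ground state of a two-dimensional attractive Bose–Einstein condensate in a rotating harmonic trap is, up to a constant phase, real, unique and free of vortices when the coupling $a$ is close to its critical value $a^*$. We give a short non-perturbative proof, valid for every $0\le a<a^*$. We write the density as a function of the enclosed mass. In this variable the radial energy is strictly convex, which gives uniqueness. In the same variable, a level-set estimate of Erdős shows that rotation cannot lower the energy.

## 1. Introduction

Let
$$\mathcal H=\{u\in H^1(\mathbb R^2;\mathbb C):|x|u\in L^2\},\qquad \mathcal S=\{u\in\mathcal H:\|u\|_2=1\}.$$
With $x^\perp=(-x_2,x_1)$, the Gross–Pitaevskii energy at rotation speed $\Omega$ is
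$$F_\Omega(u)=\int\big(|\nabla u|^2+|x|^2|u|^2\big)-\frac a2\int|u|^4-\Omega L(u),\qquad L(u)=\int x^\perp\cdot\operatorname{Im}(\bar u\nabla u).$$
Let $a^*=\|w\|_2^2$, where $w\in H^1(\mathbb R^2)$ is the positive radial solution of $\Delta w-w+w^3=0$.

**Theorem.** *Let $0\le a<a^*$. There is a smooth, strictly positive, radial function $v_a\in\mathcal S$ such that, for every $0\le\Omega<2$, the minimizers of $F_\Omega$ on $\mathcal S$ are exactly the functions $e^{i\theta}v_a$, $\theta\in\mathbb R$. The function $v_a$ also minimizes $F_2$.*

In particular, for $\Omega<2$ the minimizer is, up to a constant phase, real-valued, unique and free of vortices.

### Previous results

Guo, Luo and Yang [10, Theorem 1.3] proved this last statement for fixed $0<\Omega<2$ and $a$ sufficiently close to $a^*$. Their proof uses refined blow-up estimates, the non-degeneracy of linearized operators, and an induction showing that the non-radial part of a minimizer is smaller than every power of the blow-up scale. It also uses the theorem of Guo, Lin and Wei [8] on uniqueness for $\Omega=0$ and $a$ near $a^*$.

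Guo, Luo and Peng [9] later proved uniqueness near $a^*$ for a class of traps that includes non-radial ones. They replace the induction by Pohozaev identities, but still need blow-up analysis and non-degeneracy. The blow-up profile itself was found by Lewin, Nam and Rougerie [11] for fixed $\Omega<2$, and by Dinh, Nguyen and Rougerie [3] for speeds up to $\Omega=2$. The physical expectation that attractive condensates do not form vortices goes back at least to [15].

### What is new

The Theorem contains [10, Theorem 1.3] and removes the assumption that $a$ is close to $a^*$. I am not aware of an earlier proof for the whole range of $a$.

The proof uses no blow-up analysis, linearized operator, decay estimate or Pohozaev identity. Uniqueness for $\Omega=0$ is proved rather than quoted. The starting point is the identity
$$F_\Omega=\Big(1-\frac\Omega2\Big)F_0+\frac\Omega2F_2. \tag{1}$$
It reduces the Theorem to two statements:

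* $F_0$ has a unique minimizer up to phase (Section 3).
* $\inf_{\mathcal S}F_2\ge\inf_{\mathcal S}F_0$ (Section 4).

Both come from one formula for the energy in the mass variable, formula (4) below.

The level-set estimate in Step 2 of Section 4 is due to Erdős [4]; see also the exposition in [6]. We prove it in full. Step 3 plays the role of his comparison lemma. Proving uniqueness by convexity in a mass variable is in the spirit of McCann [13] and of Delgadino, Yan and Yao [2], who treat different functionals with different parametrizations. The convexity of $k^2/h$ is familiar from Thomas–Fermi–von Weizsäcker theory [1].

We use only textbook tools [5, 7, 12]: Schwarz rearrangement, elliptic regularity, the strong maximum principle, Sard's theorem, the coarea formula and the planar isoperimetric inequality. For existence, and nowhere else, we also use Weinstein's inequality [14]:
$$\int|u|^4\le\frac2{a^*}\int|\nabla u|^2\int|u|^2,\qquad u\in H^1(\mathbb R^2).$$

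## 2. Two standard facts

Fix $0\le a<a^*$ and put $e_0=\inf_{\mathcal S}F_0$. Define
$$Du=\partial_1u+i\partial_2u+(x_1+ix_2)u .$$
Expanding the square gives
$$|Du|^2=|\nabla u|^2+|x|^2|u|^2+x\cdot\nabla|u|^2-2x^\perp\cdot\operatorname{Im}(\bar u\nabla u)-2\operatorname{Im}(\partial_1\bar u\,\partial_2u).$$
The last term is a Jacobian and integrates to zero. Hence, for $u\in\mathcal H$,
$$\int|Du|^2=\int\big(|\nabla u|^2+|x|^2|u|^2-2|u|^2\big)-2L(u). \tag{2}$$
In particular,
$$F_2(u)=2+\int|Du|^2-\frac a2\int|u|^4\qquad(u\in\mathcal S). \tag{3}$$
If $u$ is real, then $L(u)=0$, so (3) is also a formula for $F_0(u)$. In that case $|Du|=|\nabla u+xu|$.

**Lemma 1.** *The infimum $e_0$ is attained. Every minimizer of $F_0$ on $\mathcal S$ has the form $e^{i\theta}v$, with $\theta$ constant and $v$ smooth, strictly positive, radial and nonincreasing.*

*Proof.* Weinstein's inequality gives $F_0(u)\ge(1-a/a^*)\|\nabla u\|_2^2+\|xu\|_2^2$ on $\mathcal S$. Since $\mathcal H$ embeds compactly in $L^2\cap L^4$, a minimizer exists.

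Let $u$ be any minimizer, let $v=|u|$, and let $v^*$ be the Schwarz rearrangement of $v$. These three functions have the same $L^2$ and $L^4$ norms, and
$$\|\nabla v^*\|_2\le\|\nabla v\|_2\le\|\nabla u\|_2 .$$
Also $\|xv^*\|_2<\|xv\|_2$ unless $v=v^*$, because the centred disc uniquely minimizes $\int_U|x|^2$ among sets $U$ of given area. Hence $v=v^*$, the function $v$ is a minimizer, and $\|\nabla v\|_2=\|\nabla u\|_2$.

Both $u$ and $v$ solve an Euler–Lagrange equation $-\Delta f+|x|^2f-a|f|^2f=\mu f$, so they are smooth. The strong maximum principle gives $v>0$. Finally, $|\nabla u|^2=|\nabla v|^2+v^2|\nabla(u/v)|^2$, so $u/v$ is constant. ∎

## 3. Convexity in the mass variable

A *profile* is an absolutely continuous, nonincreasing function $h$ on $[0,1]$ with $h>0$ on $[0,1)$ and $h(1)=0$. Profiles form a convex set. For a profile $h$, put
$$s_h(m)=\int_0^m\frac{dn}{h(n)},\qquad E(h)=2+\int_0^1 s_h\,(1+h')^2\,dm-\frac a{2\pi}\int_0^1h\,dm, \tag{4}$$
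where $E(h)=+\infty$ is allowed. Define a radial function $q_h\ge0$ by
$$\pi q_h(x)^2=h(m)\quad\text{when }|x|^2=s_h(m),\quad 0\le m<1.$$
If $s_h(1)<\infty$, set $q_h(x)=0$ for $|x|^2\ge s_h(1)$. As the next proof shows, $h(m)/\pi$ is the density on the circle that encloses mass $m$.

**Lemma 2.**

(a) *If $E(h)<\infty$, then $q_h\in\mathcal S$ and $F_0(q_h)=E(h)$. Hence $E(h)\ge e_0$ for every profile $h$.*

(b) *Every smooth, positive, radial, nonincreasing $v\in\mathcal S$ equals $q_h$ for a profile $h$ with $E(h)=F_0(v)$.*

*Proof.* Let $h$ be any profile. Write $q=q_h$, $r=|x|$ and $R^2=s_h(1)\le\infty$. The map $m(r)=s_h^{-1}(r^2)$ is a $C^1$ increasing bijection from $[0,R)$ to $[0,1)$, and
$$dm=2r\,h(m)\,dr=2\pi r\,q^2\,dr .$$
On $[0,R)$ the function $q=\sqrt{h(m(r))/\pi}$ is locally absolutely continuous, with $q'=r\,h'(m)\,q$ almost everywhere. If $R<\infty$, then $q$ is also absolutely continuous across $R$, because it decreases to $0$ there. Changing variables from $r$ to $m$ gives
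$$\int q^2=1,\qquad\int q^4=\frac1\pi\int_0^1h\,dm,\qquad\int|Dq|^2=\int_0^1s_h\,(1+h')^2\,dm. \tag{5}$$

(a) If $E(h)<\infty$, then $q$ and $Dq$ lie in $L^2$, so $q\in H^1_{\rm loc}$. Take a real $\chi\in C_c^\infty$ equal to $1$ near $0$. By (2), the functions $\chi(x/j)q$ are bounded in $\mathcal H$ as $j\to\infty$. Thus $q\in\mathcal H$, and (3) and (5) give $F_0(q)=E(h)$.

(b) Put $m(r)=\int_{|x|<r}v^2$, and define $h$ by $h(m(r))=\pi v(r)^2$ and $h(1)=0$. Then $h$ is continuous and monotone on $[0,1]$, positive on $[0,1)$ and $C^1$ on $(0,1)$. So it is a profile. Since $dm/h=2r\,dr$, we have $s_h(m(r))=r^2$, that is, $v=q_h$. Now apply (3) and (5). ∎

**Proposition 3.** *$F_0$ has exactly one positive minimizer $v_a$ on $\mathcal S$.*

*Proof.* By Lemmas 1 and 2, it suffices to show that two profiles $h_0,h_1$ with $E(h_0)=E(h_1)=e_0$ coincide.

The last term of $E$ is linear in $h$. The middle term equals
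$$\iint_{0<n<m<1}\frac{(1+h'(m))^2}{h(n)}\,dn\,dm .$$
For real $k_0,k_1$ and positive $b_0,b_1$ we have
$$\frac{k_0^2}{b_0}+\frac{k_1^2}{b_1}-\frac{(k_0+k_1)^2}{b_0+b_1}=\frac{b_0b_1}{b_0+b_1}\Big(\frac{k_0}{b_0}-\frac{k_1}{b_1}\Big)^2 .$$
Take $k_j=1+h_j'(m)$ and $b_j=h_j(n)$, and integrate over $0<n<m<1$. The left side integrates to
$$E(h_0)+E(h_1)-2E\Big(\frac{h_0+h_1}2\Big),$$
which is at most $0$ by Lemma 2(a). Therefore
$$\frac{1+h_0'(m)}{h_0(n)}=\frac{1+h_1'(m)}{h_1(n)}\qquad\text{for a.e. }(n,m)\text{ with }n<m .$$
Integrating over $m\in(n,1)$ and using $h_j(1)=0$, we obtain
$$\frac{1-n}{h_0(n)}-1=\frac{1-n}{h_1(n)}-1\qquad\text{for a.e. }n.$$
Hence $h_0=h_1$. ∎

## 4. Rotation does not lower the energy

**Proposition 4.** *$F_2(u)\ge e_0$ for every $u\in\mathcal S$.*

*Proof.* Finite linear combinations of Hermite functions are dense in $\mathcal H$, which is the form domain of $-\Delta+|x|^2$. Since $F_2$ is continuous on $\mathcal H$, we may assume that $u=p(x)e^{-|x|^2/2}$, where $p$ is a nonzero polynomial in $x_1,x_2$ with complex coefficients.

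Put $\rho=\pi|u|^2$ and $T=\max\rho$. The function $\rho$ is smooth and tends to $0$ at infinity. Its critical set has measure zero, since $e^{|x|^2}\partial_1\rho$ is a nonzero polynomial. With $\Gamma_t=\{\rho=t\}$, the coarea formula therefore gives, for every Borel function $f\ge0$,
$$\int f\,dx=\int_0^T\int_{\Gamma_t}\frac f{|\nabla\rho|}\,d\ell\,dt. \tag{6}$$

Let $U_t=\{\rho>t\}$. By Sard's theorem, almost every $t\in(0,T)$ is a regular value of $\rho$. For such $t$, the set $U_t$ is nonempty, bounded and open, with smooth boundary $\Gamma_t$. The quantities
$$A(t)=|U_t|,\qquad P(t)=\int_{\Gamma_t}|\nabla\rho|\,d\ell,\qquad Q(t)=\int_{\Gamma_t}\frac{d\ell}{|\nabla\rho|},\qquad\kappa(t)=\frac\pi{tQ(t)}$$
are then finite and positive.

**Step 1: the profile of $u$.** By (6),
$$M(t):=\int_{U_t}|u|^2=\int_t^T\frac{d\tau}{\kappa(\tau)} .$$
So $M$ is an absolutely continuous decreasing bijection from $[0,T]$ to $[0,1]$, and $M'=-1/\kappa\ne0$ almost everywhere. Its inverse $h$ is therefore absolutely continuous. Thus $h$ is a profile, and $-h'(M(t))=\kappa(t)$ for almost every $t$. The substitution $m=M(\tau)$, together with (6), gives
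$$s_h(M(t))=\frac1\pi\int_t^TQ\,d\tau=\frac{A(t)}\pi,\qquad\frac1\pi\int_0^1h\,dm=\frac1{\pi^2}\int_0^T\tau^2Q\,d\tau=\int|u|^4. \tag{7}$$

**Step 2: Erdős's estimate.** We claim that
$$\int|Du|^2\ge\int_0^1s_h\,(-h'-1)_+^2\,dm, \tag{8}$$
where $c_+=\max(c,0)$.

Fix a regular value $t\in(0,T)$ and put $y=P/(4tA)$. The Cauchy–Schwarz and isoperimetric inequalities give $PQ\ge\ell(\Gamma_t)^2\ge4\pi A$. This says that
$$y\ge\kappa .$$

The function $u$ has no zero on $\overline{U_t}$. Identifying $\mathbb C$ with $\mathbb R^2$, we may thus regard $X=Du/u$ as a smooth vector field on $\overline{U_t}$. Writing locally $u=|u|e^{i\phi}$, we find
$$X=\frac{\nabla\rho}{2\rho}+Y,\qquad Y=(-\partial_2\phi,\partial_1\phi)+x .$$
The field $Y$ is globally defined on $\overline{U_t}$ even if $\phi$ is not, and $\operatorname{div}Y=2$. The outer normal to $U_t$ is $\nu=-\nabla\rho/|\nabla\rho|$. By the divergence theorem,
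$$\int_{\Gamma_t}X\cdot\nu\,d\ell=-\frac P{2t}+2A=2A(1-y).$$
On $\Gamma_t$ we have $|Du|^2=t|X|^2/\pi$. By Cauchy–Schwarz again,
$$\int_{\Gamma_t}\frac{|Du|^2}{|\nabla\rho|}\,d\ell\ \ge\ \frac t{\pi P}\Big(\int_{\Gamma_t}X\cdot\nu\,d\ell\Big)^2=\frac A\pi\,\frac{(y-1)^2}y\ \ge\ \frac A\pi\,\frac{(\kappa-1)_+^2}\kappa .$$
The last inequality holds because $y\ge\kappa$ and $(y-1)_+^2/y$ is nondecreasing on $(0,\infty)$. Now integrate in $t$, using (6), (7) and $|dm|=dt/\kappa$. This proves (8).

**Step 3: a steeper profile.** Define
$$g(m)=\int_m^1\max\{-h'(n),1\}\,dn .$$
Then $g$ is a profile and $g\ge h$, so $s_g\le s_h$. Moreover $(1+g')^2=(-h'-1)_+^2$ almost everywhere. By (3), (7), (8) and $a\ge0$,
$$\begin{aligned}F_2(u)&\ge2+\int_0^1s_h\,(-h'-1)_+^2\,dm-\frac a{2\pi}\int_0^1h\,dm\\&\ge2+\int_0^1s_g\,(1+g')^2\,dm-\frac a{2\pi}\int_0^1g\,dm=E(g).\end{aligned}$$
Finally, $E(g)\ge e_0$ by Lemma 2(a). ∎

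## 5. Proof of the Theorem

Let $v_a$ be the function given by Proposition 3. By Lemma 1 it is smooth, strictly positive and radial. Since it is real, $F_\Omega(v_a)=F_0(v_a)=e_0$ for every $\Omega$.

For $0\le\Omega\le2$ and $u\in\mathcal S$, identity (1) and Proposition 4 give
$$F_\Omega(u)-e_0\ \ge\ \Big(1-\frac\Omega2\Big)\big(F_0(u)-e_0\big)\ \ge\ 0 .$$
So every $e^{i\theta}v_a$ minimizes $F_\Omega$. Conversely, if $\Omega<2$ and $u$ minimizes $F_\Omega$, the same inequality forces $F_0(u)=e_0$. Lemma 1 and Proposition 3 then give $u=e^{i\theta}v_a$ for a constant $\theta$. ∎
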